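\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\title{Extremal graphs via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Nm}{Nm}
\newcommand*{\F}{\mathbb{F}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, using neither algebraic geometry nor probability, that the
K\H{o}v\'ari--S\'os--Tur\'an bound for $K_{s,t}$ is tight when $t$ is large in terms of~$s$.
A single partial fraction identity shows that the common neighbors of $s$ vertices in the norm graph
are eigenvalues of a matrix whose size depends only on~$s$.
\\[1ex]\textsc{MSC classes:} 05C35, 05D99
\end{abstract}

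\section*{Introduction}
How many edges can an $n$-vertex graph have without containing a copy of a given graph $H$?
The answer is the Tur\'an number $\ex(n,H)$. The Erd\H{o}s--Stone theorem \cite{erdos_stone}
determines it asymptotically unless $H$ is bipartite. For the complete bipartite graph $K_{s,t}$,
counting stars with $s$ leaves gives the following classical estimate.

\begin{theorem}[K\H{o}v\'ari--S\'os--Tur\'an \cite{kst}]
For fixed $s$ and $t$, we have $\ex(n,K_{s,t})=O(n^{2-1/s})$.
\end{theorem}

The exponent cannot be lowered once $t$ is large in terms of $s$. This was first proved by
Koll\'ar, R\'onyai and Szab\'o \cite{krs}, for $t>s!$, by means of the \emph{norm graphs}.
Their analysis uses commutative algebra to show that a certain polynomial map is finite and to bound its fibers.
Alon, R\'onyai and Szab\'o \cite{ars} used the same bound to cover all $t>(s-1)!$.

Later proofs use generic or random polynomials. That of Blagojevi\'c, Bukh and Karasev \cite{bbk}
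rests on Hilbert functions and B\'ezout's theorem. Bukh's random algebraic construction \cite{bukh_random}
combines a moment calculation and a deletion argument with B\'ezout's inequality and the Lang--Weil bound.
Conlon \cite{conlon}, working on the Zarankiewicz problem, dispensed with the Lang--Weil bound, but still needs
dimension theory and B\'ezout's theorem. With more geometry, Bukh \cite{bukh_exp} reached $t>9^{s+o(s)}$.
Each of these proofs calls on a general theorem about polynomial systems in several variables.

The purpose of this note is to show that no such theorem is needed. We prove the following from scratch.

\begin{theorem}\label{thm:main}
Let $s\geq 2$ and $t>s^{s-1}$. If $q$ is a prime power and $n=q^s$, then there is a $K_{s,t}$-free bipartite graph
with $n$ vertices in each part and more than $n^{2-1/s}$ edges. Consequently,
$\ex(n,K_{s,t})=\Omega(n^{2-1/s})$ as $n\to\infty$ through all integers.
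\end{theorem}

This contains the main result of \cite{bukh_random}, which provides $\Omega(n^{2-1/s})$ edges for $s\geq 4$, large $q$,
and an unspecified $t=t(s)$. The graph we use is the bipartite form of the norm graph of \cite{krs}, and the statement
is known from that paper. Our contribution is the proof that the graph is $K_{s,t}$-free. Apart from
the basic properties of finite fields, it needs only the identity
\begin{equation}\label{eq:pf}
  \frac{1}{(x+a)(x+b)}=\frac{1}{b-a}\left(\frac{1}{x+a}-\frac{1}{x+b}\right)\qquad(a\neq b)
\end{equation}
and the fact that a $k\times k$ matrix has at most $k$ eigenvalues.

Exhibiting an unknown as an eigenvalue is an old device. It is the determinant trick in the theory of
integral dependence \cite[Propositions 2.4 and 5.1]{atiyah_macdonald}, and a standard way of solving polynomial systems
\cite[Chapter~2]{clo}. The point here is that the matrix can be written down directly.
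We first illustrate this for $s=2$. The general proof can be read independently of the illustration.

\section*{Sketch of the case $s=2$}
Let $a,b\in\F_{q^2}$ be distinct. Their common neighbors in the norm graph are the solutions $x$ of
\[
  (x+a)^{1+q}=(x+b)^{1+q}=1.
\]
The degrees of these equations grow with $q$, and we want a bound that does not.
Put $w_a=(x+a)^{-q}$ and $w_b=(x+b)^{-q}$, so that the equations read $x+a=w_a$ and $x+b=w_b$.
Raising to the power $q$ is additive, so \eqref{eq:pf} gives $w_aw_b=\delta(w_a-w_b)$ with $\delta=(b-a)^{-q}$.
Both $(x+b)w_a$ and $(x+a)w_b$ are equal to $w_aw_b$, and therefore
\[
  x\begin{pmatrix}w_a\\w_b\end{pmatrix}
  =\begin{pmatrix}\delta-b&-\delta\\ \delta&-\delta-a\end{pmatrix}
   \begin{pmatrix}w_a\\w_b\end{pmatrix}.
\]
The matrix does not involve $x$, so there are at most two solutions.

To compute $xw_b$ we used the equation of the \emph{other} vertex $a$, which is what made \eqref{eq:pf} applicable.
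In general, each coordinate of the eigenvector will involve at most $s-1$ of the $s$ given vertices, so there will
always be another vertex to use.

\section*{The general construction}
Fix $s\geq 2$ and a prime power $q$, and let $\F$ be the field with $n=q^s$ elements. Recall that
$(y-z)^{q^i}=y^{q^i}-z^{q^i}$ for all $y,z\in\F$ and $i\geq 0$. The \emph{norm} of $z\in\F$ is
\[
  \Nm(z)=z^{1+q+\dotsb+q^{s-1}}.
\]
Let $G$ be the bipartite graph whose parts are two copies of $\F$, with $x$ in one part joined to $u$ in the other
when $\Nm(x+u)=1$.

\begin{lemma}\label{lem:edges}
The graph $G$ has more than $n^{2-1/s}$ edges.
\end{lemma}
\begin{proof}
Let $m=1+q+\dotsb+q^{s-1}$. The multiplicative group of $\F$ is cyclic of order $m(q-1)$, so $z^m=1$ has exactly
$m$ solutions. Hence every vertex has degree $m>q^{s-1}=n^{1-1/s}$.
\end{proof}

\begin{lemma}\label{lem:eigen}
If $U\subset\F$ has $s$ elements, then at most $s^{s-1}$ elements $x\in\F$ satisfy
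\begin{equation}\label{eq:system}
  \Nm(x+u)=1\qquad\text{for all }u\in U.
\end{equation}
\end{lemma}
\begin{proof}
Every sequence $b=(b_1,\dotsc,b_{s-1})\in U^{s-1}$ misses some element of $U$. For each $b$, fix such an element $a=a(b)$.

Let $x$ satisfy \eqref{eq:system}. Then $x+u\neq 0$ for all $u\in U$, so we may define a nonzero vector
$w=(w_b)_{b\in U^{s-1}}$ by
\[
  w_b=\prod_{i=1}^{s-1}\frac{1}{(x+b_i)^{q^i}}.
\]
Consider any $b$, and let $a=a(b)$. The equation $\Nm(x+a)=1$ says that $x+a=\prod_{i=1}^{s-1}(x+a)^{-q^i}$.
Multiply this by $w_b$. Since $a\neq b_i$ for every $i$, we can apply \eqref{eq:pf} to each factor:
\begin{align*}
  (x+a)\,w_b&=\prod_{i=1}^{s-1}\left(\frac{1}{(x+a)(x+b_i)}\right)^{q^i}\\
            &=\prod_{i=1}^{s-1}\frac{1}{(b_i-a)^{q^i}}\left(\frac{1}{(x+a)^{q^i}}-\frac{1}{(x+b_i)^{q^i}}\right).
\end{align*}
Expanding the last product, we get
\[
  x\,w_b=-a\,w_b+\Biggl(\prod_{i=1}^{s-1}\frac{1}{(b_i-a)^{q^i}}\Biggr)\sum_{c}(-1)^{\#\{i\,:\,c_i=b_i\}}\,w_c,
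\]
where $c$ ranges over $\{a,b_1\}\times\dotsb\times\{a,b_{s-1}\}\subseteq U^{s-1}$.

The right side is a linear combination of the coordinates of $w$, with coefficients that do not depend on~$x$.
Taken over all $b$, these equations thus say that $xw=Mw$, where $M$ is an $s^{s-1}\times s^{s-1}$ matrix over $\F$
that is the same for all solutions~$x$. As $w\neq 0$, every solution is an eigenvalue of $M$, and $M$ has at most
$s^{s-1}$ eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A copy of $K_{s,t}$ in $G$ would consist of $s$ vertices in one part and $t$ of their common neighbors in the other.
The adjacency rule is symmetric, so Lemma~\ref{lem:eigen} excludes this whichever part contains the $s$ vertices.
Together with Lemma~\ref{lem:edges}, this proves the first assertion.

For an arbitrary integer $n\geq 2^{s+1}$, let $q$ be the largest power of $2$ with $2q^s\leq n$, and add $n-2q^s$ isolated vertices
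to the corresponding graph $G$. Since $q^s>n/2^{s+1}$, we obtain
$\ex(n,K_{s,t})>(n/2^{s+1})^{2-1/s}$.
\end{proof}

\begin{remark}
Although Theorem~\ref{thm:main} does not require it, a different choice of eigenvector lowers $s^{s-1}$ in Lemma~\ref{lem:eigen}
to $s!$, the value obtained in \cite{krs}. Let $\mathcal{P}$ be the space of polynomials in
$\F[Y_1,\dotsc,Y_{s-1}]$ that have degree at most $i$ in $Y_i$ for each~$i$. (This pattern of degrees is borrowed from
the Sylvester-type resultant formulas of Sturmfels and Zelevinsky \cite{sturmfels_zelevinsky}.)
For each of the $s!$ orderings $\pi=(u_1,\dotsc,u_s)$ of $U$, put
\[
  p_\pi=\prod_{i=1}^{s-1}\prod_{k=1}^{i}\bigl(Y_i+u_k^{q^i}\bigr),\qquad
  r_\pi=\prod_{i=1}^{s-1}\prod_{k=2}^{i}\bigl(Y_i+u_k^{q^i}\bigr).
\]

We claim that the $p_\pi$ span $\mathcal{P}$. If $B\subseteq U$ has $i+1$ elements, then their $q^i$-th powers are distinct.
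By Lagrange interpolation, every polynomial in $Y_i$ of degree at most $i$ is therefore a linear combination of the products
$\prod_{u\in B'}(Y_i+u^{q^i})$, where $B'$ runs over the $i$-element subsets of~$B$.
Given a monomial in $\mathcal{P}$, expand its power of $Y_{s-1}$ in this way with $B=U$.
In the term indexed by $B'$, expand the power of $Y_{s-2}$ with $B'$ in place of $B$, and continue down to $Y_1$.
Each final term corresponds to a chain of subsets of $U$ of sizes $s-1,\dotsc,1$, that is, to an ordering $\pi$,
and is a scalar multiple of $p_\pi$. This proves the claim.

In particular, $r_\pi=\sum_\sigma \lambda_{\pi\sigma}p_\sigma$ for some constants $\lambda_{\pi\sigma}\in\F$.
Given a solution $x$ of \eqref{eq:system}, let $y=(x^q,\dotsc,x^{q^{s-1}})$ and $w_\pi=p_\pi(y)$. Then $w_\pi\neq 0$ and
\[
  (x+u_1)\,w_\pi=\Nm(x+u_1)\,r_\pi(y)=\sum_\sigma \lambda_{\pi\sigma}w_\sigma .
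\]
So all solutions are eigenvalues of one $s!\times s!$ matrix. The argument is unchanged, apart from a constant factor in front
of the last sum, if each $\Nm(x+u)$ is prescribed to be an arbitrary nonzero constant. This is the form in which the
bound of \cite{krs} is used in \cite{ars} to treat $t>(s-1)!$, so that result also needs no commutative algebra.
We do not know whether the method can reach the exponential range of \cite{bukh_exp}.
\end{remark}

\end{document}
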